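\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{An elementary construction of homoclinic orbits\\
near a Hamiltonian $0^2\I\omega$ resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of J\'ez\'equel, Bernard and
Lombardi: near a definite $0^2\I\omega$ resonance of a Hamiltonian system with
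two degrees of freedom, each small Lyapunov orbit of the saddle-center has a
homoclinic connection. We straighten the Lyapunov families of the saddle-center
and of the nearby elliptic equilibrium. A coordinate hyperplane then cuts from
the energy level an annulus and a disc transverse to the flow, and a classical
area argument applies. No nonlinear normal form, KAM theorem or stable manifold
theorem is used. The proof works for $C^3$ Hamiltonians and covers all the
orbits of area less than $C_0|\lb|^3$, where $\lb$ is the bifurcation parameter.
\end{abstract}

\section{Introduction}

This paper concerns a family of Hamiltonian vector fields on $\R^4$ whose
equilibrium changes from elliptic to saddle-center when a parameter $\lb$
crosses $0$. At $\lb=0$ the linear part has two purely imaginary eigenvalues and
a nilpotent Jordan block: this is the $0^2\I\omega$ resonance. The saddle-center
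is surrounded by small periodic orbits, the \emph{Lyapunov orbits}. The question
is whether each of them has a \emph{homoclinic connection}, that is, another
orbit which tends to it as $t\to\pm\infty$. We recall the earlier work on the
resonance in Part~\ref{s:res} and on saddle-centers in Part~\ref{s:sc}.

\subsection{Water waves and connections with one loop}\label{s:res}

The resonance arises in the study of travelling water waves with small surface
tension \cite{IK}. For reversible systems, Lombardi \cite{L} obtained
connections with one loop to periodic orbits down to an exponentially small
size, and showed that below such a size reversible connections with one loop
fail to exist in general. For Hamiltonian systems, the exponentially small
splitting of the separatrices was studied by Gelfreich and Lerman \cite{GL}. To
reach all the small periodic orbits, one therefore allows several loops.

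\subsection{Area arguments near a Hamiltonian saddle-center}\label{s:sc}

The use of transverse sections to find connections to Lyapunov orbits goes back
to Conley \cite{C} and McGehee \cite{M}. One iterates the disc bounded by the
unstable manifold until it meets the disc bounded by the stable manifold. The
two discs have the same area, so their boundaries meet. This requires a region
of finite area which contains the iterates. Bernard, Grotta Ragazzo and
Salom\~ao \cite{BGS} obtain it from KAM curves.

Another source of such a region is a system of transverse sections, as in the
work of Hofer, Wysocki and Zehnder \cite{HWZ}. De Paulo and Salom\~ao
\cite{dPS} construct one with pseudo-holomorphic curves, for a fixed Hamiltonian
and energies close enough to that of the saddle-center, assuming a convexity
condition and Moser's local normal form. It contains a disc bounded by a second
periodic orbit, and an annulus joining that orbit to the Lyapunov orbit. They
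deduce a homoclinic connection. See \cite{dPKSS,LS} for later developments.

\subsection{Connections to all the small Lyapunov orbits}

Let $H_\lb$ be a family of Hamiltonians near the origin of the symplectic vector
space $(\R^4,\Omega)$, with vector fields $V_\lb$. The hypotheses are those of
J\'ez\'equel, Bernard and Lombardi \cite{JBL}, except that the first is weaker.
\begin{itemize}
\item[(H0)] The Hessian $D^2H_\lb(\mathbf x)$ is a $C^1$ function of
$(\mathbf x,\lb)$.
\item[(H1)] $V_\lb(0)=0$ for all $\lb$.
\item[(H2)] For $L=DV_0(0)$ there are $\omega_0>0$ and a basis
$(u_0,u_1,u_+,u_-)$ of $\C^4$, with $u_0,u_1$ real, such that $Lu_0=0$,
$Lu_1=u_0$ and $Lu_\pm=\pm\I\omega_0u_\pm$. Stars denote the dual basis.
\item[(H3)] $c_{10}:=\langle u_1^*,\partial_\lb DV_\lb(0)|_{\lb=0}\,u_0\rangle\neq0$.
\item[(H4)] $c_{20}:=-\frac13\langle u_1^*,D^2V_0(0)[u_0,u_0]\rangle\neq0$.
\item[(H5)] The parameter is on the saddle-center side: $c_{10}\lb>0$.
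\item[(H6)] For small parameters on the other side, the quadratic part of the
Hamiltonian is definite.
\end{itemize}
In \cite{JBL}, $H_\lb$ is a $C^1$ family of bounded holomorphic functions on a
fixed ball, which implies (H0) by Cauchy's estimates, and (H6) is recorded as a
sign condition on $\omega_0$. The \emph{symplectic area} of a closed curve is
the absolute value of the integral of $\Omega$ over a disc which it bounds.

\begin{thm}\label{TH}
Assume (H0)--(H6). There are $\lb_0,C_0,C_1>0$ such that, for
$0<|\lb|\le\lb_0$:
\begin{enumerate}
\item[(i)] there is an invariant disc made of the origin $P^0_\lb$ and of
periodic orbits $P^a_\lb$ surrounding it, one for each symplectic area
$a\in(0,a_0]$, where $a_0=C_1|\lb|^{5/2}$;
\item[(ii)] if $0<a<C_0|\lb|^3$, then $P^a_\lb$ has a homoclinic connection.
\end{enumerate}
\end{thm}

This contains Theorem~1.1 of \cite{JBL}, whose unspecified exponent $\ell_0$ is
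here equal to $3$. In the rescaled variables of that paper, $a_0$ is an area of
order one. The connection we find has at most $3C_0|\lb|^3/a$ loops
(Remark~\ref{r:loops}).

The proof in \cite{JBL} uses a normal form of high order, a version of Moser's
convergent normalization with estimates uniform in $\lb$, and a KAM theorem. The
present proof needs none of these. Its tools are the implicit function theorem,
Stokes' formula and the Jordan curve theorem. We keep the scaling of \cite{JBL}
and the area argument of Part~\ref{s:sc}, and the configuration of a disc and an
annulus is that of \cite{dPS}. What we add is that, near the resonance, both
surfaces are given by one explicit equation, and one differential inequality
controls the passage between them. This inequality also replaces the local study
of the saddle-center.

\subsection{Plan of the paper}

Section~\ref{s:structure} states five propositions and deduces the theorem from
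them. They are proved, in order, in Sections~\ref{s:scaling}--\ref{s:half}.

\subsubsection*{Notations}
All limits and symbols $o(1)$ refer to $\lb\to0$ unless stated otherwise, and
are uniform in the other variables, including the energy. We always take $\lb$
small. We identify $\R^2$ with $\C$, but derivatives are meant in the real
sense.

\section{Structure of the proof of Theorem \ref{TH}}\label{s:structure}

\subsection{Scaling}

Put $\eps=(c_{10}\lb)^{1/4}$, $\delta=\eps^2/\omega_0$ and
$U(x)=-\frac12x^2+\frac13x^3$.

\begin{prop}\label{p:scaling}
After a linear change of variables and a scaling of time, the system is the
canonical system, in the variables $(\zeta,w)\in\C^2$ with $\zeta=x+\I y$, of the
Hamiltonian
\[
K=\tfrac12y^2+U(x)+\frac{|w|^2}{2\delta}+R(\zeta,w).
\]
Here $R(0)=0$, $\nabla R(0)=0$, and $R\to0$ in $C^3$ on every bounded set. The
original symplectic areas are $b^{-2}\eps^{10}$ times those of
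$\sigma=dx\wedge dy+d\re w\wedge d\im w$, for a constant $b\ne0$.
\end{prop}

With $F(\zeta)=y+\I(x-x^2)$, the equations of motion are therefore
\begin{equation}\label{e:system}
\dot\zeta=N_1(\zeta,w),\qquad \dot w=-\frac{\I}{\delta}\,w+N_2(\zeta,w),
\qquad N=(N_1,N_2)\to(F,0)\ \text{ in }C^2 .
\end{equation}
The planar field $F$ has a saddle at $\zeta=0$ and a center at $\zeta=1$.

\subsection{Two invariant discs and adapted coordinates}\label{s:discs}

When $R=0$, the planes $\zeta=0$ and $\zeta=1$ are invariant. Both persist.

\begin{prop}\label{p:discs}
For $k=0,1$ there is a $C^1$ map $g_k:\{|w|\le1\}\to\C$ such that the vector
field \eqref{e:system} is tangent to the graph $\zeta=g_k(w)$. Moreover
$g_0(0)=0$, and $g_k\to k$ in $C^1$.
\end{prop}

We replace $\zeta$ by
\[
Z=X+\I Y=\frac{\zeta-g_0(w)}{g_1(w)-g_0(w)},
\]
so that the two discs become $Z=0$ and $Z=1$. This change need not be canonical.
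Areas are still measured with $\sigma$.

\begin{prop}\label{p:coord}
There is $\eta=o(1)$ such that, for $|Z|\le3$ and $|w|\le1$,
\begin{gather}
|\dot Z-F(Z)|\le\eta\,\min(|Z|,|Z-1|),\label{e:field}\\
K=\tfrac12Y^2+U(X)+\frac{|w|^2}{2\delta}+\widetilde R(Z,w),\qquad
\widetilde R(0)=0,\quad|\nabla\widetilde R|\le\eta\,|(Z,w)|.\label{e:energy}
\end{gather}
\end{prop}

From now on $\eta\le\frac18$ and $\delta\le1$.

\subsubsection*{The Lyapunov orbits}
On the disc $Z=0$, the radial derivative of $K$ is $(\delta^{-1}+o(1))|w|$ by
\eqref{e:energy}. So for $0<h\le1/(4\delta)$ the sets $\{Z=0,\ K=h\}$ are nested
closed curves which fill a punctured disc, and $|w|^2=2\delta h(1+o(1))$ on
them. They are invariant and contain no critical point of $K$, hence they are
periodic orbits. On the graphs of $g_0$ and $g_1$ we have
\begin{equation}\label{e:graph}
\sigma=(1+o(1))\,d\re w\wedge d\im w .
\end{equation}
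Thus the $\sigma$-area of the orbit of energy $h$ is a continuous, strictly
increasing function
\begin{equation}\label{e:alpha}
\alpha(h)=2\pi\delta h\,(1+o(1)).
\end{equation}
It takes all values in $(0,1]$. This proves part (i) of the theorem, with
$C_1=b^{-2}|c_{10}|^{5/2}$. In the original variables the area is
\begin{equation}\label{e:a}
a=b^{-2}\eps^{10}\alpha(h)=3C_0|\lb|^3h\,(1+o(1)),\qquad
C_0:=\frac{2\pi|c_{10}|^3}{3b^2\omega_0}.
\end{equation}
\emph{To prove part (ii), it is therefore enough to treat all the energies
$0<h\le\frac12$.}

\subsection{An annulus, a disc and the half-turn maps}

Fix such an energy and consider the compact set
\[
M=\{K=h,\ \ 0\le X\le2,\ \ |Y|\le2,\ \ |w|\le1\}.
\]
On $[0,2]$ we have $U\ge U(1)=-\frac16$, and $U(2)=\frac23$. By
\eqref{e:energy}, $K>h$ on the faces $X=2$, $|Y|=2$ and $|w|=1$ of this box. So
\emph{an orbit can leave $M$ only through $X=0$}. The set $M\cap\{Y=0\}$ is the
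union of the four pieces
\[
P:\ X=0,\qquad A:\ 0<X<1,\qquad Q:\ X=1,\qquad S:\ X>1 .
\]
Both $P$ and $Q$ are compact and invariant, and $P$ is the Lyapunov orbit of
energy $h$.

\begin{prop}\label{p:sections}
The set $P\cup A\cup Q$ is a closed $C^1$ annulus, with global coordinates
$(X,\arg w)\in[0,1]\times\R/2\pi\mathbb Z$. The set $S\cup Q$ is a closed $C^1$
disc with boundary $Q$. We have $\dot Y>0$ on $A$ and $\dot Y<0$ on $S$. The form
$\sigma$ is an area form on $A$ and on $S$, and the total areas satisfy
\[
|S|\le2\pi\delta,\qquad |S|-|A|=\alpha(h)>0 .
\]
\end{prop}

\begin{prop}\label{p:half}
The forward orbit of any $m\in A$ stays in $M$ until it meets $Y=0$ again, which
it does at a point $\psi_+(m)\in S$. The backward orbit defines $\psi_-(m)\in S$
in the same way. Moreover:
\begin{enumerate}
\item[(a)] $\psi_\pm$ is an area-preserving diffeomorphism from $A$ onto an open
subset of $S$;
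\item[(b)] $\psi_\pm(m)$ tends to $Q$ when $m$ tends to $Q$;
\item[(c)] if a sequence $m_j\in A$ tends to $P$ and $\psi_\pm(m_j)\to p\in S$,
then the orbit of $p$ tends to $P$ as $t\to\mp\infty$, without meeting $S$ again.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{TH}}

It remains to find an orbit homoclinic to $P$. We regard the open disc $S$ as a
topological plane.

\step{Step 1. Two families of Jordan domains.}
For $0<\rho<1$ put
\[
\Gamma_\rho=A\cap\{X=\rho\},\qquad A_\rho=A\cap\{X>\rho\},\qquad
D^\pm_\rho=S\setminus\psi_\pm(A_\rho).
\]
The set $\psi_\pm(A_\rho)$ is connected, open, and disjoint from the Jordan curve
$\psi_\pm(\Gamma_\rho)$. By (b), it is closed in
$S\setminus\psi_\pm(\Gamma_\rho)$ and accumulates on $Q$. It is therefore the
exterior of this curve, and $D^\pm_\rho$ is the compact domain bounded by
$\psi_\pm(\Gamma_\rho)$. The domains $D^+_\rho$ and $D^-_\rho$ have the same area
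$|S|-|A_\rho|$. As $\rho\downarrow0$ they decrease to the compact sets
$D^\pm=S\setminus\psi_\pm(A)$, of area $\alpha(h)>0$.

\step{Step 2. Iteration.}
The return map
\[
\Psi=\psi_+\circ\psi_-^{-1}:\ S\setminus D^-\longrightarrow S\setminus D^+
\]
is an area-preserving diffeomorphism which moves points forward along their
orbits. If none of $D^+,\dots,\Psi^{n-1}(D^+)$ meets $D^-$, then $\Psi^n(D^+)$ is
defined. The sets $D^+,\dots,\Psi^n(D^+)$ are then pairwise disjoint, because
$\Psi$ is injective and its range misses $D^+$. Hence
\begin{equation}\label{e:count}
(n+1)\,\alpha(h)\le|S| .
\end{equation}
So there is a first $n\ge0$ such that $\Psi^n(D^+)$ meets $D^-$.

\step{Step 3. Intersection of the boundaries.}
The domain of $\Psi^n$ is open and contains $D^+$, so it contains $D^+_\rho$ for
small $\rho$. Then $\Psi^n(D^+_\rho)$ and $D^-_\rho$ are compact Jordan domains
which meet and have the same area. Their boundaries meet too: otherwise one
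domain would lie in the interior of the other, and would have smaller area. Thus
there is a point
\[
p_\rho\in\psi_+(\Gamma_\rho)\qquad\text{with}\qquad
\Psi^n(p_\rho)\in\psi_-(\Gamma_\rho).
\]
Along some sequence $\rho\downarrow0$, $p_\rho$ converges to a point $p\in D^+$,
and $\Psi^n(p_\rho)\to\Psi^n(p)\in S$. Since $\Gamma_\rho$ tends to $P$, (c) shows
that the orbit of $p$ tends to $P$ as $t\to-\infty$, and that the orbit of
$\Psi^n(p)$ tends to $P$ as $t\to+\infty$. These are the same orbit, and it is not
$P$ because it meets $S$. \qed

\begin{rem}[number of loops]\label{r:loops}
Count one loop for each crossing of $S$. The connection has $n+1$ loops.
Multiplying \eqref{e:count} by $b^{-2}\eps^{10}$ and using $|S|\le2\pi\delta$
gives $n+1\le3C_0|\lb|^3/a$.
\end{rem}

\begin{rem}[role of (H6)]
Hypothesis (H6) gives the terms $y^2$ and $|w|^2$ of $K$ the same sign. This is
what closes up $S$ into a disc of finite area, so that no invariant curve is
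needed to confine the iterates.
\end{rem}

\section{Scaling: proof of Proposition \ref{p:scaling}}\label{s:scaling}

\noindent\textbf{Step 1. Linear coordinates.}
We normalize $H_\lb(0)=0$. The invariant planes $\ker L^2$ and
$\ker(L^2+\omega_0^2)$ are complementary and $\Omega$-orthogonal, hence
symplectic. Choosing a suitable basis in each, we get canonical coordinates
$\mathbf x=(q_1,p_1,q_2,p_2)$, with $\dot q=\partial_pH_\lb$ and
$\dot p=-\partial_qH_\lb$, in which the quadratic part of $H_0$ is
$\pm\frac12p_1^2\pm\frac12\omega_0(q_2^2+p_2^2)$. By (H6) this form is a limit of
definite forms, so the two signs agree. We may take both positive, since
replacing $(H_\lb,\Omega)$ by $(-H_\lb,-\Omega)$ changes neither the vector field
nor the areas.

In these coordinates $u_0=\kappa\,\partial_{q_1}$ and $u_1^*=\kappa^{-1}dp_1$ for
some $\kappa\ne0$. So (H3) and (H4) give
\[
\partial_\lb\partial_{q_1}^2H_\lb(0)|_{\lb=0}=-c_{10},\qquad
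b:=\tfrac12\partial_{q_1}^3H_0(0)\ne0 .
\]
By (H0), (H1) and Taylor's formula,
\[
H_\lb=\tfrac12p_1^2-\tfrac12c_{10}\lb q_1^2+\tfrac13bq_1^3
+\tfrac12\omega_0(q_2^2+p_2^2)+\lb B_2+B_3+E_\lb .
\]
Here $B_2$ is a quadratic form with no term $q_1^2$, and $B_3$ is a cubic form
with no term $q_1^3$. The function $E_\lb$ vanishes with its gradient at $0$, and
$D^2E_\lb=o(|\mathbf x|+|\lb|)$, $D^3E_\lb=o(1)$ as $(\mathbf x,\lb)\to0$.

\step{Step 2. Scaling.}
Set
\[
q_1=b^{-1}\eps^4x,\qquad p_1=b^{-1}\eps^6y,\qquad q_2+\I p_2=b^{-1}\eps^5w,\qquad
K=b^2\eps^{-12}H_\lb .
\]
Then $dq_1\wedge dp_1+dq_2\wedge dp_2=b^{-2}\eps^{10}\sigma$, and in the time
$\eps^2t$ the system is the canonical system of $K$. The first four terms of
$H_\lb$ give $K-R$. Each monomial of $\lb B_2+B_3$ acquires a factor $\eps^{13}$
at least, so these terms contribute $O(\eps)$ to $R$ in $C^3$. On a bounded set
of $(\zeta,w)$ we have $|\mathbf x|+|\lb|=O(\eps^4)$. So the contribution of
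$E_\lb$ has second derivatives $\eps^{-12}\eps^8o(\eps^4)$ and third derivatives
$\eps^{-12}\eps^{12}o(1)$. As $R$ and $\nabla R$ vanish at $0$, we get $R\to0$ in
$C^3$. \qed

\section{Invariant discs: proof of Propositions \ref{p:discs} and
\ref{p:coord}}\label{s:lyap}

\subsection{Construction of the discs: proof of Proposition \ref{p:discs}}

We follow the classical proof of Lyapunov's center theorem by blow-up (see for
instance \cite{MH}). Dividing the periodicity condition by $\delta$ makes it
uniform in $\lb$.

\step{Step 1. Blow-up at the equilibria.}
The equilibria of \eqref{e:system} are the zeros of $(N_1,w+\I\delta N_2)$. This
map tends in $C^1$ to $(F(\zeta),w)$, which has a nondegenerate zero at $(1,0)$.
So besides $e_0=0$ there is an equilibrium $e_1\to(1,0)$. Fix $k\in\{0,1\}$ and
write
\[
(\zeta,w)=e_k+rz,\qquad z=(\xi,s\E^{-\I\varphi}),\qquad
|\xi|\le2,\quad \tfrac12\le s\le2,
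\]
where $r\in(0,2]$ is a parameter. Then $z$ solves \eqref{e:system} with $N$
replaced by
\[
\widehat N(r,z)=\int_0^1DN(e_k+\tau rz)\,z\,d\tau .
\]
This also makes sense for $r=0$, where it gives the linearized system at $e_k$.
We have $\widehat N\to(F_r(\xi),0)$ in $C^1$ with respect to $(r,z)$, where
\[
F_r(\xi)=DF(k)\xi-\I r(\re\xi)^2,\qquad
DF(k)=\begin{pmatrix}0&1\\1-2k&0\end{pmatrix}.
\]
Since $\dot s=\re(\E^{\I\varphi}\widehat N_2)$ and
$\dot\varphi=\delta^{-1}-s^{-1}\im(\E^{\I\varphi}\widehat N_2)$, we can take
$\varphi$ as time. We obtain a $2\pi$-periodic system
\begin{equation}\label{e:phi}
\frac{d\xi}{d\varphi}=\delta\,\bigl(F_r(\xi)+o(1)\bigr),\qquad
\frac{ds}{d\varphi}=\delta\,o(1),
\end{equation}
where the terms $o(1)$ are small in $C^1$ with respect to $(r,\xi,s,\varphi)$.

\step{Step 2. Periodic solutions.}
Consider the solution of \eqref{e:phi} with $(\xi,s)(0)=(\xi_0,1)$,
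$|\xi_0|\le1$. For $0\le\varphi\le2\pi$ it equals $(\xi_0,1)+O(\delta)$, in $C^1$
with respect to $(r,\xi_0,\varphi)$. Integrating \eqref{e:phi} gives
\[
\Delta(r,\xi_0):=\frac{\xi(2\pi)-\xi_0}{2\pi\delta}\longrightarrow F_r(\xi_0)
\quad\text{in }C^1 .
\]
Hence $\xi_0\mapsto\xi_0-DF(k)^{-1}\Delta(r,\xi_0)$ is a uniform contraction of
the disc $|\xi_0|\le\frac18$, for $r\in[0,2]$. Its fixed point $\xi_0(r)$ solves
$\Delta=0$. By the implicit function theorem it is $C^1$ in $r$, and it tends to
$0$ in $C^1$ because $F_r(0)=0$ for all $r$.

For this solution we also have $s(2\pi)=1$. Indeed $K$ is conserved, and for
$r>0$, since $\nabla K(e_k)=0$,
\[
\frac{\partial}{\partial s}K\bigl(e_k+r(\xi_0,s)\bigr)
=r^2\bigl(s/\delta+O(1)\bigr)>0 .
\]
The case $r=0$ follows by continuity. We have obtained $2\pi$-periodic solutions
$z(r,\varphi)$, which tend to $(0,\E^{-\I\varphi})$ in $C^1$ with respect to
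$(r,\varphi)$.

\step{Step 3. The graph.}
For $v=r\E^{-\I\varphi}$, $|v|\le2$, put $\Phi(v)=e_k+rz(r,\varphi)$. The image of
$\Phi$ is a union of orbits. The map $\Phi$ is continuous, and it is $C^1$ for
$v\ne0$, with
\begin{equation}\label{e:tangent}
\partial_r\Phi=z+r\partial_rz,\qquad r^{-1}\partial_\varphi\Phi=\partial_\varphi z .
\end{equation}
So $\Phi(v)-(k,v)$ tends to $0$, and so does its Lipschitz constant. We can thus
invert the second component of $\Phi$ by the contraction principle. Above
$|w|\le1$, the image of $\Phi$ is then the graph of a map $g_k\to k$ with
Lipschitz constant $o(1)$. This graph contains $e_k$, so $g_0(0)=0$, and it is
$C^1$ away from $e_k$.

It remains to see that it is $C^1$ at $e_k$. Let $L_k$ be the linearization of
\eqref{e:system} at $e_k$, and let $T\sim2\pi\delta$ be the period, in the time
$t$, of its solution $z(0,\cdot)$. The polynomial $\delta^2\det(L_k-\nu)$ tends to
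$\det(DF(k)-\nu)$. So two eigenvalues $\nu$ of $L_k$ tend to $\pm1$ or to
$\pm\I$, and for these $\E^{T\nu}\ne1$. The space $\Pi=\ker(\E^{TL_k}-\Id)$ thus
has dimension at most $2$. It contains the independent vectors $z(0,\varphi)$ and
$\partial_\varphi z(0,\varphi)$, which therefore span it for every $\varphi$. By
\eqref{e:tangent}, for fixed $\lb$ the tangent planes of the graph converge to
$\Pi$ as $r\to0$. Hence $Dg_k$ extends continuously, and $g_k$ is $C^1$. \qed

\subsection{Estimates in the new coordinates: proof of Proposition \ref{p:coord}}

The tangency of the vector field to the graph of $g_k$ reads
\[
Dg_k(w)\bigl[-\I w/\delta+N_2(g_k(w),w)\bigr]=N_1(g_k(w),w).
\]
Consequently, along any solution, the time derivative of $g_k(w)$ is
\[
\mu_k(\zeta,w)=N_1(g_k(w),w)+Dg_k(w)\bigl[N_2(\zeta,w)-N_2(g_k(w),w)\bigr].
\]
\emph{The large factor $1/\delta$ has disappeared.} Since $F(k)=0$, both $\mu_k$
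and $D_\zeta\mu_k$ tend to $0$. Differentiating $\zeta=(1-Z)g_0+Zg_1$ gives
\[
\dot Z=G(Z,w):=\frac{N_1-(1-Z)\mu_0-Z\mu_1}{g_1-g_0},
\]
so that $D_Z(G-F)\to0$ uniformly. Moreover $G-F$ vanishes at $Z=0$ and at $Z=1$,
because $\mu_k=N_1$ on the graph of $g_k$. The mean value inequality gives
\eqref{e:field}.

Next, let $\Theta(Z,w)=(\zeta,w)$ and $K_0(\zeta,w)=\frac12y^2+U(x)$. As $\Theta$
does not change $w$, we have $\widetilde R=(K_0+R)\circ\Theta-K_0$. The map
$\Theta$ fixes $0$ and $D\Theta=\Id+o(1)$. The gradients $\nabla K_0$ and
$\nabla R$ vanish at $0$, and have Lipschitz constants $O(1)$ and $o(1)$
respectively. The chain rule gives \eqref{e:energy}. \qed

\section{The annulus and the disc: proof of Proposition \ref{p:sections}}

In this section $Y=0$, and we use the coordinates $(X,w)\in[0,2]\times\{|w|\le1\}$.

\step{Step 1. The annulus.}
Let $0\le X\le1$. Then $U(X)\le-X^2/6$, so \eqref{e:energy} gives
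\[
K\le-\frac{X^2}6+\frac{|w|^2}{2\delta}+\frac\eta2\,(X^2+|w|^2).
\]
Thus $K\le0<h$ at $w=0$, whereas $K>h$ at $|w|=1$. Where $K=h$, the same
inequality gives $X<3|w|/\sqrt\delta$, and then
\[
w\cdot\nabla_wK\ \ge\ \frac{|w|^2}\delta-\eta|w|(X+|w|)\ \ge\
(1-4\eta)\frac{|w|^2}\delta\ >\ 0 .
\]
So for given $(X,\arg w)$ the equation $K=h$ has exactly one solution $|w|>0$, and
it is a $C^1$ function of $(X,\arg w)$.

\step{Step 2. The disc.}
Consider the rays from the point $(X,w)=(1,0)$ in the half-space $X\ge1$. At that
point $K=-\frac16+o(1)<h$, and where a ray leaves the box $K>h$. Since $U$ is
convex on $[1,2]$, wherever $K=h$ we have
\begin{align*}
(X-1)\partial_XK+w\cdot\nabla_wK&=(X-1)U'(X)+\frac{|w|^2}\delta+o(1)\\
&\ge U(X)-U(1)+\frac{|w|^2}{2\delta}+o(1)=h+\tfrac16+o(1)>0 .
\end{align*}
So each ray meets the level once, transversally. Hence $S\cup Q$ is a $C^1$ radial
graph over a closed hemisphere, with boundary $Q$.

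\step{Step 3. Transversality and areas.}
By \eqref{e:field}, and because $\max(X,|1-X|)\ge\frac12$,
\[
|\dot Y-X(1-X)|\le\eta\min(X,|1-X|)\le2\eta\,X|1-X| .
\]
So $\dot Y>0$ on $A$ and $\dot Y<0$ on $S$. The kernel of $\sigma$ on an energy
level is the direction of the flow. Hence $\sigma$ is an area form on the
transverse surfaces $A$ and $S$.

Orient $P$ and $Q$ by increasing $\arg w$. They bound discs in the graphs of $g_0$
and $g_1$, and $|w|^2=2\delta(h+\frac16+o(1))$ on $Q$. By \eqref{e:graph}, the
integrals of a primitive of $\sigma$ over $P$ and $Q$ are $\alpha(h)$ and
$\beta=2\pi\delta(h+\frac16+o(1))$. By \eqref{e:alpha},
$\alpha(h)<\beta\le2\pi\delta$. Stokes' formula gives $|S|=\beta$ and
$|A|=\beta-\alpha(h)$. \qed

\section{The half-turn maps: proof of Proposition \ref{p:half}}\label{s:half}

Inequality \eqref{e:field} is unchanged when $(t,Y)$ is replaced by $(-t,-Y)$.
The argument for $\psi_-$ is therefore the same as for $\psi_+$, and we only give
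the latter. Put $M^+=M\cap\{Y\ge0\}$.

\step{Step 1. A function which increases along orbits.}
On $M^+\setminus(P\cup Q)$ define
\[
\theta=\arg(Z-1)\in[0,\pi],\qquad\Lambda=\log(X+Y)-2\theta .
\]
From \eqref{e:field}, with $|Z|\le X+Y$ and $0\le X\le2$, we get
\begin{align*}
\frac d{dt}\log(X+Y)&\ \ge\ 1-\frac{X^2}{X+Y}-2\eta\ \ge\ 1-X-2\eta,\\
-\dot\theta&\ \ge\ \frac{X(X-1)^2+Y^2}{(X-1)^2+Y^2}-\eta\ \ge\ \frac X2-\eta .
\end{align*}
Hence $\dot\Lambda\ge1-4\eta\ge\frac12$. Also $\log|Z|-2\pi\le\Lambda\le\log4$. So
if an orbit stays in $M^+\setminus(P\cup Q)$ during a time interval
$[t_0,t_0+T]$, then
\begin{equation}\label{e:time}
|Z(t_0)|\le4\E^{2\pi}\E^{-T/2}.
\end{equation}

\step{Step 2. Definition of $\psi_+$ and proof of (a).}
The orbit of $m\in A$ enters $Y>0$, and it never meets the invariant set
$P\cup Q$. While $Y>0$ it cannot reach $X=0$, since there \eqref{e:field} gives
$\dot X\ge(1-\eta)Y>0$. So it stays in $M^+$ as long as $Y>0$. By \eqref{e:time}
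it returns to $Y=0$ at a first time $T(m)<\infty$. At that time $\dot Y\le0$, so
the point $\psi_+(m)$ reached is not in $A$. It is therefore in $S$.

The flow is transverse to $A$ and $S$, and $Y>0$ in between. So $T$ is $C^1$ and
$\psi_+$ is a local diffeomorphism. Like any map obtained by following a
Hamiltonian flow between two sections of an energy level, it preserves $\sigma$.
It is injective, since $m$ is the first return to $Y=0$ of the backward orbit of
$\psi_+(m)$.

\step{Step 3. Proof of (b).}
When $m$ tends to $Q$, $|Z(m)|$ tends to $1$, so $T(m)$ stays bounded by
\eqref{e:time}. As $Q$ is compact and invariant, $\psi_+(m)$ tends to $Q$.

\step{Step 4. Proof of (c).}
If $T(m_j)$ were bounded along a subsequence, then $\psi_+(m_j)$ would tend to the
invariant set $P$ along it, contradicting $p\in S$. So $T(m_j)\to\infty$. Fix
$t>0$. For large $j$, the backward orbit of $\psi_+(m_j)$ stays in
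$M^+\setminus(P\cup Q)$ during the time $t$, and \eqref{e:time} applies. As $M^+$
is compact, we may let $j\to\infty$. The backward orbit of $p$ thus stays in $M^+$
and satisfies
\[
|Z(-t)|\le4\E^{2\pi}\E^{-t/2}\qquad\text{for all }t>0 .
\]
It therefore tends to $M\cap\{Z=0\}=P$. It does not meet $S$ again, because $Y$
would change sign there. \qed

\end{document}
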